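\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Short Proofs of Qualitative Properties for\\
Scaled Mean Curvature Flow Coupled to Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a hypersurface that moves by its mean curvature multiplied by a
function of a concentration, while the concentration diffuses on the
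hypersurface. Abels, Bürger and Garcke proved that this flow decreases area,
may exist forever and keeps mean convexity, but can destroy convexity and
embeddedness. We give short proofs of these results. Each of the two
counterexamples is reduced to the sign of one time derivative at the initial
time, and is obtained in every dimension in which it is possible. The
well-posedness needed for this is derived in one page from linear Schauder
theory.
\end{abstract}

\section{Introduction}

Our subject is the system
\begin{subequations}\label{sys}
\begin{align}
V &= g(c)H, \label{sys1}\\
\partial^\square c &= \Delta_\Gamma\big(G'(c)\big)+cHV \label{sys2}
\end{align}
\end{subequations}
for an evolving closed hypersurface $\Gamma$ in $\R^{d+1}$ and a concentration
$c$ on it. The normal velocity is written $V$, the mean curvature $H$ and the
normal time derivative $\partial^\square$. The scaling factor
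$g(c):=G(c)-G'(c)c$ comes from an energy density $G$, and \eqref{sys} is
formally a gradient flow of $\int_\Gamma G(c)$ at fixed mass. The parabolicity
conditions are
\begin{equation}\label{par}
g>0 \qquad\text{and}\qquad G''>0 .
\end{equation}
Since $g'(c)=-cG''(c)$, they make $g$ strictly decreasing on $(0,\infty)$.

For $G\equiv1$, equation \eqref{sys1} is the usual mean curvature flow. It
preserves convexity \cite{Huisken} and embeddedness, and closed solutions have
a finite lifespan. Abels, Bürger and Garcke \cite{ABG}, building on the thesis
\cite{Buerger}, showed that all three properties can fail for \eqref{sys};
simulations can be found in \cite{EGK}. We collect their main results in one
statement. Theorem numbers of \cite{ABG} refer to the arXiv version.

\begin{theorem}[{\cite[Theorems 3.3, 3.4, 3.6, 3.11, 3.12]{ABG}}]\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] If $g>0$, the area of a solution of \eqref{sys} decreases strictly.
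\item[(ii)] There are densities satisfying \eqref{par} on $(0,\infty)$ for which
spheres with constant positive concentration evolve for all $t\ge0$.
\item[(iii)] If $g>0$, a solution with the regularity \eqref{reg} and
$H(0)\ge0$ has $H(t)>0$ for $t>0$.
\end{enumerate}
Now let $G\in C^7(\R)$ be any density satisfying \eqref{par}.
\begin{enumerate}
\item[(iv)] For $d\ge2$, there is a solution that is convex at $t=0$ and
non-convex for all small $t>0$.
\item[(v)] For $d\ge1$, there is a solution that is embedded at $t=0$ and
intersects itself at a later time.
\end{enumerate}
\end{theorem}

The substance lies in (iv) and (v), which \cite{ABG} proves for $d=2$ and
$d=1$, respectively, with a remark on higher dimensions. We obtain them from
two criteria that cover all initial data used there. Our proofs differ from the
original ones in three places.

\emph{Convexity.} The proof in \cite{ABG} propagates rotational symmetry by
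uniqueness, derives an equation for the profile curve and bounds its right hand
side from above and below by Hölder estimates. We follow three collinear points
and differentiate once at $t=0$. No symmetry and no estimate is needed.

\emph{Embeddedness.} The proof in \cite{ABG} treats thin tubes and balances
their thickness, their curvatures and the time against a Hölder bound for the
velocity that is uniform in the thickness. We compute only for the tube of
thickness zero, again at $t=0$. Continuity and the intermediate value theorem
do the rest.

\emph{Existence.} Both proofs in \cite{ABG} rest on the separate paper
\cite{ABGshort}, which solves the two equations one after the other by
nonlinear contraction arguments. We do not use that paper. The linearized
system is triangular at top order, so it is strongly parabolic once one unknown
is multiplied by a small constant. The inverse function theorem then applies
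to both equations at once.

Parts (i)--(iii) have short proofs already in \cite{ABG}. We include them for
completeness, with only minor shortcuts. The gradient flow structure and the
properties of the concentration studied in \cite{ABG} are not revisited.

Several ideas are borrowed. The capped cylinder, the doubled arc and the choice
of two opposite points on it are from \cite{ABG}. Producing self-intersections
from nearly touching initial data is a known strategy for surface diffusion and
related flows; see Giga and Ito \cite{GigaIto}, Mayer and Simonett
\cite{MayerSimonett} and Blatt \cite{Blatt}. Andrews, McCoy and Zheng
\cite{AMZ} detect loss of convexity by an initial time derivative, in their
case that of a vanishing principal curvature. The use of the inverse function
theorem with a time shift follows Hamilton \cite{Hamilton}; see also \cite{MM}
and, for fully nonlinear systems, \cite{Huang}.

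Section \ref{sec:prel} contains the setting and the existence proof, and
Section \ref{sec:prop} the proof of Theorem \ref{main}. The classical results
that we quote are stated in the appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Geometric Setting}

Let $M$ be a closed connected $d$-manifold, equipped with a smooth background
metric and its Laplacian $\Delta_M$. An evolving hypersurface
$\Gamma(t)=\theta(t,M)$ is given by immersions
$\theta(t,\cdot):M\to\R^{d+1}$ with a continuous unit normal $\nu$. All
functions on $\Gamma(t)$ are pulled back to $M$, and
\[
H:=-\operatorname{div}_\Gamma\nu,\qquad V:=\partial_t\theta\cdot\nu,\qquad
\partial^\square f:=\partial_tf-\partial_t\theta\cdot\nabla_\Gamma f .
\]
The system \eqref{sys} does not depend on the sign of $\nu$. A sphere has $H<0$
for the outer normal and $H>0$ for the inner one. Solutions are classical:
$G\in C^3$ and $\theta,c\in C^1([0,T],C^0(M))\cap C^0([0,T],C^2(M))$. A
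hypersurface is \emph{convex} if it bounds a convex body.

Parts (iv) and (v) are proved in the following setting.

\begin{ass}\label{ass}
The density $G\in C^7(\R)$ satisfies \eqref{par}, $\Sigma=F(M)$ is a
$C^5$-immersed closed hypersurface with unit normal $\nu_\Sigma$ and mean
curvature $H_\Sigma$, and $u_0\in C^4(M)$. We put $V_0:=g(u_0)H_\Sigma$.
\end{ass}

Fix $r>0$ such that all principal curvatures of $\Sigma$ have modulus less than
$1/r$. Then
\[
\Theta(z,\sigma):=F(z)+\sigma\nu_\Sigma(z)
\]
is a local diffeomorphism on $M\times(-r,r)$. Hence every height function
$\rho$ with $|\rho|<r$ defines an immersion $\theta=F+\rho\nu_\Sigma$
transversal to $\nu_\Sigma$, which we orient by $\nu\cdot\nu_\Sigma>0$. With
$u$ denoting the concentration on $M$, the system \eqref{sys} becomes
\begin{equation}\label{graph}
\partial_t\rho=\frac{g(u)H}{\nu\cdot\nu_\Sigma},\qquad
\partial_tu=\Delta_\Gamma G'(u)
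+\frac{g(u)H}{\nu\cdot\nu_\Sigma}\,\nu_\Sigma\cdot\nabla_\Gamma u+g(u)H^2u .
\end{equation}
We abbreviate this as $\partial_tw=N(w)$ for $w=(\rho,u)$. Note that
\begin{equation}\label{init}
\partial_t\rho(0,\cdot)=V_0\qquad\text{if } w(0)=(0,u_0).
\end{equation}

\subsection{Short Time Existence}

For $\alpha\in(0,1)$ we use the parabolic Hölder spaces
\[
\X^\alpha_T:=C^{\alpha/2,\alpha}([0,T]\times M,\R^2),\qquad
\E^\alpha_T:=C^{1+\alpha/2,2+\alpha}([0,T]\times M,\R^2)
\]
and the open convex set $\U^\alpha_T:=\{(\rho,u)\in\E^\alpha_T\mid|\rho|<r\}$.

\begin{theorem}[Existence and Continuous Dependence]\label{wp}
Let Assumptions \ref{ass} hold and let $\alpha\in(0,1)$. There are $T,\eps_0>0$
and a continuous family $w^\eps=(\rho^\eps,u^\eps)\in\U^\alpha_T$,
$|\eps|<\eps_0$, of solutions of \eqref{graph} with $w^\eps(0)=(\eps,u_0)$. On
any time interval, solutions of this class are determined by their initial
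values.
\end{theorem}

\begin{proof}
\textit{Step 1: The linearization is invertible.}
In local coordinates, the induced metric $\gamma_{ij}$ and the normal $\nu$
are functions of $(z,\rho,\partial\rho)$, and
$H=\gamma^{ij}\partial_i\partial_j\theta\cdot\nu$. So \eqref{graph} has the form
\begin{align*}
\partial_t\rho&=g(u)\,\gamma^{ij}\partial_i\partial_j\rho
 +P(z,\rho,\partial\rho,u),\\
\partial_tu&=G''(u)\,\gamma^{ij}\partial_i\partial_ju
 +Q(z,\rho,\partial\rho,\partial^2\rho,u,\partial u).
\end{align*}
At most three derivatives of $F$ and of $G$ enter. Thus the right hand sides
and their first two derivatives with respect to $(w,\partial w,\partial^2w)$
are locally Lipschitz in all arguments. As $C^{\alpha/2,\alpha}$ is a Banach
algebra, Taylor's formula shows that $N:\U^\alpha_T\to\X^\alpha_T$ is $C^1$.

For $w\in\U^\alpha_T$, the operator $L=DN(w)$ has coefficients in
$C^{\alpha/2,\alpha}$. By \eqref{par} and compactness, its principal symbol is
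\begin{equation}\label{symbol}
\begin{pmatrix}a_1(\xi)&0\\ q(\xi)&a_2(\xi)\end{pmatrix}
\qquad\text{with}\quad a_1(\xi),a_2(\xi)\ge\lambda|\xi|^2,\quad
|q(\xi)|\le\Lambda|\xi|^2
\end{equation}
for some $\lambda,\Lambda>0$. Multiplying the second unknown and the second
equation by $\lambda/\Lambda$ replaces $q$ by $\lambda q/\Lambda$. The quadratic
form of the symbol is then at least
\[
\lambda|\xi|^2\big(\eta_1^2+\eta_2^2-|\eta_1\eta_2|\big)
\ge\tfrac{\lambda}{2}|\xi|^2|\eta|^2 .
\]
So Proposition \ref{schauder} holds for every $L$ with coefficients in
$C^{\alpha/2,\alpha}$ and a symbol as in \eqref{symbol}. By the inverse function
theorem,
\[
\Psi:\U^\alpha_T\to\X^\alpha_T\times C^{2+\alpha}(M,\R^2),\qquad
\Psi(w):=\big(\partial_tw-N(w),\,w(0)\big)
\]
is a local diffeomorphism for every $T>0$.

\textit{Step 2: Existence and continuity.}
Fix $\beta\in(\alpha,1)$ and put $w_0:=(0,u_0)$. Let $\bar w\in\E^\beta_1$ solve
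the heat equation
\[
\partial_t\bar w-\Delta_M\bar w=N(w_0)-\Delta_Mw_0,\qquad\bar w(0)=w_0,
\]
and choose $T_1\in(0,1]$ with $\bar w\in\U^\beta_{T_1}$. We consider $\Psi$ on
$[0,T_1]$. Then $\Psi(\bar w)=(f,w_0)$ with $f\in\X^\beta_{T_1}$ and $f(0)=0$.
The delayed functions $f_T(t):=f(\max\{t-T,0\})$ vanish on $[0,T]$. They are
bounded in $\X^\beta_{T_1}$ and tend to $f$ uniformly as $T\searrow0$, hence
also in $\X^\alpha_{T_1}$ by interpolation. For a small fixed $T>0$ and all
small $|\eps|$, the local inverse of $\Psi$ at $\bar w$ therefore defines
\[
w^\eps:=\Psi^{-1}\big(f_T,(\eps,u_0)\big).
\]
This function is continuous in $\eps$ and solves \eqref{graph} on $[0,T]$.

\textit{Step 3: Uniqueness.}
The difference $h=w_1-w_2$ of two solutions satisfies $\partial_th=Lh$ with
$L=\int_0^1DN(w_2+\tau h)\,\mathrm d\tau$. The symbol of $L$ is again of the
form \eqref{symbol}, so $h(0)=0$ implies $h=0$.
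\end{proof}

The solutions constructed in \cite{ABGshort} have Hölder continuous derivatives
as well. By uniqueness, the evolutions below are thus the ones considered in
\cite{ABG}.

\section{Properties of Solutions}\label{sec:prop}

\subsection{Decreasing Area and Solutions for All Times}

No closed immersed hypersurface has $H\equiv0$, because $H\ne0$ at a point of
maximal distance from the origin. This gives part (i) of Theorem \ref{main}.

\begin{theorem}[Area]
If $g>0$, the area of every solution of \eqref{sys} decreases strictly.
\end{theorem}

\begin{proof}
By Proposition \ref{variation}, its derivative is $-\int_\Gamma g(c)H^2<0$.
\end{proof}

For part (ii) we take the densities of \cite{ABG},
\begin{equation}\label{power}
G(c)=\frac{c^s}{1-s}+bc\qquad\text{for }c>0,\quad\text{where }s<-\frac2d,\ b>0 .
\end{equation}
They satisfy $g(c)=c^s>0$ and $G''(c)=-sc^{s-2}>0$.

\begin{theorem}[Spheres with Infinite Lifespan]
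For $G$ as in \eqref{power}, a sphere of radius $R_0$ with constant
concentration $c_0>0$ evolves under \eqref{sys} for all $t\ge0$.
\end{theorem}

\begin{proof}
Put $m:=-sd-2>0$ and $k:=d\,c_0^sR_0^{sd}$. Consider concentric spheres with
radius and concentration
\[
R(t)=\big(R_0^{-m}+mkt\big)^{-1/m},\qquad c(t)=c_0\big(R_0/R(t)\big)^d .
\]
For the outer normal, $H=-d/R$ and $V=R'=-kR^{m+1}=c^sH$. Moreover,
$\Delta_\Gamma G'(c)=0$ and $\partial^\square c=-d\,cR'/R=cHV$.
\end{proof}

\subsection{Preservation of Mean Convexity}

As in \cite{ABG}, we assume here that
\begin{equation}\label{reg}
\theta\in C^2\big([0,T],C^0(M)\big)\cap C^1\big([0,T],C^2(M)\big)
\cap C^0\big([0,T],C^4(M)\big),
\end{equation}
and we allow any velocity for which
\begin{equation}\label{LH}
\Delta_\Gamma V+V|\nabla_\Gamma\nu|^2=LH
\end{equation}
with a linear elliptic operator $L$ of second order whose coefficients are
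continuous on $[0,T]\times M$. For $V=g(c)H$ with $g>0$ this holds by the
product rule, with principal part $g(c)\Delta_\Gamma$. So the next theorem
contains part (iii).

\begin{theorem}[Mean Convexity]
Let \eqref{reg} and \eqref{LH} hold and let $H(0)\ge0$. Then $H(t)>0$ for all
$t\in(0,T]$.
\end{theorem}

\begin{proof}
By Proposition \ref{variation}, $h:=e^{-\mu t}H$ solves
$\partial_th=(L+\partial_t\theta\cdot\nabla_\Gamma-\mu)h$. For large $\mu$ the
coefficient of order zero is non-positive. Suppose that $h\le0$ at some point
at a positive time. Since $h(0)\ge0$, the minimum of $h$ is then non-positive
and is attained at a positive time. By Proposition \ref{smp}, $h(0)$ is
identically equal to this minimum. Hence $H(0)\equiv0$, which is impossible.
\end{proof}

\subsection{Loss of Convexity}

If a convex hypersurface contains a line segment, all points of the segment
start moving in the same direction. Convexity can survive only if their outward
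velocity is concave along the segment.

\begin{theorem}[Criterion for Loss of Convexity]\label{convex}
Let Assumptions \ref{ass} hold, where $\Sigma=M$ is convex, $F$ is the inclusion
and $\nu_\Sigma$ is the outer normal. Suppose that $\Sigma$ contains a segment
on which $V_0$ is not concave. Then the evolution of $(\Sigma,u_0)$ is
non-convex for all small $t>0$.
\end{theorem}

\begin{proof}
Choose $p$, $q$ and $z=(1-\tau)p+\tau q$ on the segment, $0<\tau<1$, such that
$V_0(z)<(1-\tau)V_0(p)+\tau V_0(q)$. The supporting hyperplane at $z$ contains
the segment, so $\nu_\Sigma$ has the same value $e$ at $p$, $q$ and $z$. For the
solution with $w(0)=(0,u_0)$ we get
\[
(1-\tau)\theta(t,p)+\tau\theta(t,q)-\theta(t,z)=\delta(t)e,\qquad
\delta(t):=(1-\tau)\rho(t,p)+\tau\rho(t,q)-\rho(t,z).
\]
We have $\delta(0)=0$ and, by \eqref{init}, $\delta'(0)>0$. Since
$e\cdot\nu(t,z)>0$, the function
\[
y\mapsto\big(\theta(t,y)-\theta(t,z)\big)\cdot\nu(t,z)
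\]
is positive at $p$ or at $q$ for every small $t>0$. It is negative at some point
for $t=0$, and so also for small $t$. Thus $\Gamma(t)$ has points strictly on
both sides of one of its tangent hyperplanes.
\end{proof}

\begin{example}[Capped Cylinder]
Let $d\ge2$, let $I$ be a compact interval of positive length and let
\[
\Sigma:=\big\{(x,y)\in\R\times\R^d\mid\operatorname{dist}(x,I)^6+|y|^6=1\big\}.
\]
This is a compact regular level set of a convex $C^5$ function. It contains the
cylinder $I\times S^{d-1}$, on which $H_\Sigma=1-d$. Take any
$u_0\in C^4(\Sigma)$ that equals $c_O$ at both ends of a segment
$I\times\{y\}$, $|y|=1$, and $c_I$ at an interior point, where $0<c_I<c_O$. Then
\[
(1-d)\,g(c_I)<(1-d)\,g(c_O),
\]
so $V_0$ is not concave on that segment. This proves part (iv). For $d=2$ it
includes all initial data of \cite[Theorem 3.11]{ABG}.
\end{example}

\subsection{Creation of Self-Intersections}

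We start from an immersed hypersurface that touches itself, and open it up
slightly by moving it along its normal.

\begin{definition}[Back to Back]
We say that $\Sigma=F(M)$ \emph{lies back to back} if every pair of distinct
points with the same image can be labeled $p,q$ so that the following holds. In
suitable Euclidean coordinates, $F$ maps neighborhoods of $p$ and $q$ onto the
graphs of $C^1$ functions $f_+\ge f_-$, and $\nu_\Sigma$ points upwards on the
first graph and downwards on the second.
\end{definition}

Ordered graphs are tangent where they meet, so $\nu_\Sigma(q)=-\nu_\Sigma(p)$
for such a pair.

\begin{lemma}\label{emb}
If $\Sigma$ lies back to back, then $F_\eps:=F+\eps\nu_\Sigma$ is an embedding
for all small $\eps>0$.
\end{lemma}

\begin{proof}
Only injectivity is in question. Suppose that
$F_{\eps_n}(p_n)=F_{\eps_n}(q_n)$ with $p_n\ne q_n$ and $\eps_n\searrow0$. Along
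a subsequence, $p_n\to p$ and $q_n\to q$ with $F(p)=F(q)$. As $\Theta$ is
injective near $(p,0)$, we have $p\ne q$, and we may assume that $p$ belongs to
the upper graph. The function $(x,y)\mapsto y-f_+(x)$ vanishes at $F(p_n)$ and,
near $F(p)$, increases strictly in all directions close to $\nu_\Sigma(p)$. So
$F_{\eps_n}(p_n)$ lies strictly above the graph of $f_+$ for large $n$.
Likewise, $F_{\eps_n}(q_n)$ lies strictly below the graph of $f_-$. This
contradicts $f_+\ge f_-$.
\end{proof}

\begin{theorem}[Criterion for Self-Intersections]\label{inter}
Let Assumptions \ref{ass} hold and let $\Sigma$ lie back to back. Suppose that
there are $z_l\ne z_r$ with
\begin{equation}\label{sum}
F(z_l)=F(z_r)\qquad\text{and}\qquad V_0(z_l)+V_0(z_r)<0 .
\end{equation}
Then, for all small $\eps>0$, the hypersurface $F_\eps(M)$ is embedded, and its
evolution with initial concentration $u_0$ intersects itself at a positive time.
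\end{theorem}

\begin{proof}
Embeddedness is Lemma \ref{emb}. For the solutions of Theorem \ref{wp},
$\nu_\Sigma(z_r)=-\nu_\Sigma(z_l)$ gives
\[
\theta^\eps(t,z_l)-\theta^\eps(t,z_r)=\delta_\eps(t)\,\nu_\Sigma(z_l),\qquad
\delta_\eps(t):=\rho^\eps(t,z_l)+\rho^\eps(t,z_r).
\]
We have $\delta_0(0)=0$ and, by \eqref{init} and \eqref{sum}, $\delta_0'(0)<0$.
Fix an arbitrarily small $t_0\in(0,T]$ with $\delta_0(t_0)<0$. By continuity in
$\eps$,
\[
\delta_\eps(t_0)<0<2\eps=\delta_\eps(0)
\]
for all small $\eps>0$. Hence $\delta_\eps$ has a zero in $(0,t_0)$, and at that
time $z_l$ and $z_r$ have the same image.
\end{proof}

\begin{example}[Doubled Arc]
The reference curve of \cite[Theorem 3.12]{ABG} runs twice through a circular
arc of radius $R$. At each end of the arc the two sheets separate without
crossing and are joined by a simple loop. The normal points away from the center
on the outer sheet and towards the center on the inner sheet. All double points
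are on the closed arc, and the curve lies back to back. Let $z_l$ and $z_r$ be
the preimages of the midpoint of the arc on the outer and the inner sheet. Then
$H_\Sigma(z_l)=-1/R$ and $H_\Sigma(z_r)=1/R$, so \eqref{sum} says exactly that
\[
g\big(u_0(z_l)\big)>g\big(u_0(z_r)\big).
\]
This is the hypothesis on $u_0$ in \cite{ABG}, and the curves $F_\eps(M)$ are
the initial curves used there. Theorem \ref{inter} thus contains
\cite[Theorem 3.12]{ABG}.
\end{example}

\begin{example}[A Polynomial Example in Every Dimension]
Let $M=\{(x,y)\in\R^d\times\R\mid|x|^2+y^2=1\}$ and
\[
F(x,y):=\big(x,\ |x|^4y-\tfrac12|x|^2\big),\qquad u_0(x,y):=2-y .
\]
The formula for $F$ defines a diffeomorphism of $\{x\ne0\}$ and maps the two
hemispheres onto the graphs of
\[
f_\pm(x)=-\tfrac12|x|^2\pm|x|^4\sqrt{1-|x|^2}.
\]
So $F$ is an immersion whose only double point is the image of the poles
$z_l=(0,1)$ and $z_r=(0,-1)$. With the normal pointing out of the region between
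the graphs, $\Sigma$ lies back to back, $H_\Sigma(z_l)=-d$ and
$H_\Sigma(z_r)=d$. Therefore
\[
V_0(z_l)+V_0(z_r)=d\big(g(3)-g(1)\big)<0 .
\]
This proves part (v) and completes the proof of Theorem \ref{main}.
\end{example}

\appendix
\section{Appendix}

\subsection{Classical Results}

The following three facts are used without proof. As before, $M$ is closed and
connected.

\begin{proposition}[Linear Schauder Theory]\label{schauder}
Let $\alpha\in(0,1)$ and $T>0$. Let $L$ be a linear differential operator of
second order on $\R^2$-valued functions on $M$, with coefficients in
$C^{\alpha/2,\alpha}([0,T]\times M)$. Suppose that its principal symbol
satisfies $\eta\cdot A(\xi)\eta\ge\lambda|\xi|^2|\eta|^2$ for some $\lambda>0$,
all covectors $\xi$ and all $\eta\in\R^2$. Then
$h\mapsto(\partial_th-Lh,h(0))$ is an isomorphism from $\E^\alpha_T$ onto
$\X^\alpha_T\times C^{2+\alpha}(M,\R^2)$.
\end{proposition}

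This goes back to Solonnikov \cite{Solonnikov}. For closed manifolds it is
stated and proved in \cite[Theorems 2.3 and 2.4]{Huang}.

\begin{proposition}[Strong Maximum Principle]\label{smp}
Let $h\in C^1([0,T],C^0(M))\cap C^0([0,T],C^2(M))$ solve $\partial_th=Lh$, where
$L$ is a scalar elliptic operator of second order with continuous coefficients
and non-positive coefficient of order zero. If the minimum of $h$ over
$[0,T]\times M$ is non-positive and is attained at a time $t_0>0$, then $h$ is
constant on $[0,t_0]\times M$.
\end{proposition}

This is Nirenberg's theorem \cite[Chapter 3, Section 3]{PW}, applied in charts.

\begin{proposition}[Variation Formulas]\label{variation}
The area of an evolving closed immersed hypersurface has the derivative
$-\int_\Gamma HV$. Under \eqref{reg}, moreover,
$\partial^\square H=\Delta_\Gamma V+V|\nabla_\Gamma\nu|^2$.
\end{proposition}

See for instance \cite[Theorem 32 and Lemma 39]{BGN}. Both formulas come from
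local computations, the first combined with the divergence theorem on $M$, so
they hold for immersions.

\end{document}
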